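\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title[Approximating $L^2$ Betti numbers: a resolvent approach]
{Approximating $L^2$ Betti numbers of amenable covering spaces:
A resolvent approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N25, 46L10, 47A10.}
\keywords{$L^2$ Betti numbers, amenable groups, resolvent, determinant class}

\begin{abstract}
We give a short proof of the theorem of Dodziuk and Mathai that the
normalized Betti numbers, absolute or relative, of a regular exhaustion of
an amenable covering space converge to its $L^2$ Betti numbers. The proof
rests on one observation: the resolvents of the Laplacians of the covering
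and of a finite piece coincide on a subspace of small codimension. The
resulting inequality also shows that amenable coverings are of determinant
class.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, a group $\pi$ acts freely and simplicially on a connected
simplicial complex $Y$, with finite quotient $X$. We fix a fundamental
domain $\FF$. This is a finite subcomplex whose translates cover $Y$, such
that $g\FF$ and $h\FF$ share no maximal simplex of $Y$ when $g\ne h$.

When $\pi$ is amenable, $Y$ has a \emph{regular exhaustion}: a sequence of
finite subcomplexes $Y_m$, with topological boundaries $\partial Y_m$, for
which

(1) $Y_m=\Lambda_m\FF$, where $\Lambda_m\subset\pi$ has $N_m$ elements;

(2) every simplex of $Y$ lies in some $Y_m$;

(3) for each $\delta>0$, only $o(N_m)$ elements of $\pi$ are within word
distance $\delta$ of the set $\{g: g\FF\cap\partial Y_m\neq\emptyset\}$.

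Let $v_m$ be the number of vertices of $\partial Y_m$. Each of them lies in
a translate counted in (3), so $v_m/N_m\to0$. Let $D$ be the largest number
of simplices of $Y$ with a common vertex, which is finite because $X$ is.
Our purpose is to give a simple proof of the main result of Dodziuk and
Mathai \cite{DM}.

\begin{theorem}[Amenable Approximation Theorem]\label{approx}
If $\pi$ is amenable and $\{Y_m\}$ is a regular exhaustion of $Y$, then for
every $j\ge0$
$$
\lim_{m\to\infty}\frac{b^j(Y_m)}{N_m}
=\lim_{m\to\infty}\frac{b^j(Y_m,\partial Y_m)}{N_m}
=b^j_{(2)}(Y:\pi).
$$
Each of the two quotients differs from the limit by at most $2D^2v_m/N_m$.
\end{theorem}

The idea is as follows. Let $\Delta$ and $\Delta_m$ be the Laplacians of
$Y$ and $Y_m$, and let $t>0$. If a cochain $w$ is supported well inside
$Y_m$, then the positive contractions $t(t+\Delta)^{-1}$ and
$t(t+\Delta_m)^{-1}$ both send $(t+\Delta)w$ to $tw$. As $t+\Delta$ is
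injective, they agree on a subspace of codimension $O(v_m)$. Their traces
over $Y_m$ therefore differ by $O(v_m)$, \emph{whatever the value of $t$}.
Letting $t\to0$ gives the theorem.

\medskip
\noindent{\bf Remarks.} The proof in \cite{DM} approximates spectral
projections by polynomials and controls small eigenvalues by an integrality
estimate of L\"uck \cite{Lu}. Eckmann \cite{Ec} found a homological proof.
Lyons \cite[Section 4]{Ly} streamlined it; he bounds the dimensions of the
spaces of cocycles and of coboundaries from above and from below, and
subtracts. For group ring operators, Elek \cite{El} proves one inequality
for the kernel and one for the range, and then uses additivity of the von
Neumann dimension. Related dimension counts appear in
\cite[Theorem 3.11]{DLMSY} and in the work of Lenz and Veseli\'c \cite{LV},
who compare the finite and the infinite kernel with the space of solutions
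supported away from the boundary. Their argument also gives an error of the
order of the boundary, so that feature of Theorem \ref{approx} is not new.

All these later proofs have to estimate kernels or ranges. The
simplification here comes from working with an invertible operator, for
which there is nothing of the kind to estimate. No homological algebra and
no theory of von Neumann dimension is used, and the upper and lower bounds,
in both the absolute and the relative case, are obtained in one step. The
closest earlier argument is Elek's: as $t\to0$, the subspace on which our
resolvents agree tends to the sum of the finite kernel and range that he
considers.

The tools are borrowed. That a perturbation of small rank has little effect
on the trace of a resolvent is a standard device in random matrix theory
\cite{BS}. Resolvents are used to compute nullities of random graphs in
\cite{BLS}, and to prove weak convergence of spectral distributions over
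sofic groups in \cite{SS}. Computing a von Neumann trace as an average over
a F\o{}lner set goes back at least to Cheeger and Gromov \cite{CG}. We have
not found the resolvent argument applied to Theorem \ref{approx} in the
literature.

Keeping $t$ positive has a second advantage. Integration in $t$ yields the
other main result of \cite{DM}, which the dimension counts alone do not
give.

\begin{theorem}[Determinant Class Theorem]\label{det}
If $\pi$ is amenable, then $Y$ is of determinant class. In fact, the modified
Fuglede--Kadison determinant of the Laplacian is at least $1$ in every
degree.
\end{theorem}

Section 1 fixes notation and records two facts about simplices far from
$\partial Y_m$. The resolvent inequality is proved in Section 2, and Theorem
\ref{approx} is read off from it in Section 3. Section 4 contains the proof
of Theorem \ref{det}.

\section{Preliminaries}

Fix a degree $j$ and orient each simplex of $Y$. The indicator cochains
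$\delta_\sigma$ of the $j$-simplices form an orthonormal basis of the space
$C^j_{(2)}(Y)$ of square summable cochains. Since $D<\infty$, the
coboundary operators are bounded, and so is the Laplacian
$\Delta=d_{j-1}d_{j-1}^*+d_j^*d_j\geq0$.

Let $S$ contain one $j$-simplex from each $\pi$-orbit. Every simplex is a
face of a maximal one, so we may choose each $\sigma\in S$ to be a face of a
maximal simplex $\rho_\sigma$ of $Y$ that lies in $\FF$. If a bounded
operator $A$ commutes with $\pi$, its diagonal entries are constant along
orbits, and its von Neumann trace is
$$
\Tr_\pi A=\sum_{\sigma\in S}\langle A\delta_\sigma,\delta_\sigma\rangle .
$$
The spectral density function is
$F(\lambda)=\Tr_\pi\chi_{[0,\lambda]}(\Delta)$, and by definition
$b^j_{(2)}(Y:\pi)=F(0)$.

We treat the cochain complexes of $Y_m$ and of $(Y_m,\partial Y_m)$
together. Call a simplex \emph{retained} if it lies in $Y_m$ and, in the
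relative case, does not lie in $\partial Y_m$. The coboundary matrices of the
finite complex are the submatrices of those of $Y$ indexed by retained
simplices. Let $\Sigma_m$ be the set of retained $j$-simplices,
$V_m\subset C^j_{(2)}(Y)$ its span, and $\Delta_m\ge0$ the Laplacian of the
finite complex on $V_m$. Let $N_mF_m(\lambda)$ be the number of eigenvalues
of $\Delta_m$ in $[0,\lambda]$, with multiplicity. By finite dimensional
Hodge theory, $N_mF_m(0)$ is $b^j(Y_m)$ in the absolute case and
$b^j(Y_m,\partial Y_m)$ in the relative case.

\subsection{Inner simplices}
The boundary $\partial Y_m$ consists of the simplices of $Y_m$ that are faces
of simplices outside $Y_m$. Call a $j$-simplex $\sigma$ of $Y_m$
\emph{inner} if no simplex of $Y$ meets both $\sigma$ and $\partial Y_m$.
Let $I_m$ be the set of inner $j$-simplices and $r_m$ the number of the other
$j$-simplices of $Y_m$. Each of the latter has a vertex equal or adjacent to
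a vertex of $\partial Y_m$, so
\begin{equation}\label{count}
r_m\le D^2v_m .
\end{equation}

\begin{lemma}\label{inner}
If $\sigma\in I_m$, then

{\rm(i)} $\sigma\in\Sigma_m$ and $\Delta_m\delta_\sigma=\Delta\delta_\sigma$;

{\rm(ii)} $\sigma\in\Lambda_mS$.
\end{lemma}

\begin{proof}
A simplex $\tau$ that meets $\sigma$ is disjoint from $\partial Y_m$. It
thus has a vertex in $Y_m\setminus\partial Y_m$, and so lies in $Y_m$. Hence
$\tau$ and all its faces are retained. Only such simplices occur in computing
$dd^*\delta_\sigma$ and $d^*d\delta_\sigma$, which proves (i).

Write $\sigma=g\sigma_0$ with $\sigma_0\in S$. The maximal simplex
$g\rho_{\sigma_0}$ meets $\sigma$, so it lies in $Y_m=\Lambda_m\FF$. The only
translate containing it is $g\FF$. Therefore $g\in\Lambda_m$.
\end{proof}

\section{Main Technical Theorem}

For $t>0$ put
\begin{align*}
G(t)&=\Tr_\pi\, t(t+\Delta)^{-1}
=\int_{[0,\infty)}\frac{t}{t+\lambda}\,dF(\lambda),\\
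G_m(t)&=\frac1{N_m}\Tr\, t(t+\Delta_m)^{-1}
=\int_{[0,\infty)}\frac{t}{t+\lambda}\,dF_m(\lambda).
\end{align*}
The following estimate uses only property (1) of $Y_m$.

\begin{theorem}\label{main}
For all $m$ and all $t>0$,
$$
|G_m(t)-G(t)|\le\frac{2r_m}{N_m}.
$$
\end{theorem}

\begin{proof}
The operators $R=t(t+\Delta)^{-1}$ and $R_m=t(t+\Delta_m)^{-1}$ lie between
$0$ and $1$. For $w$ in the span of $I_m$, Lemma \ref{inner}(i) gives
$$
u:=(t+\Delta)w=(t+\Delta_m)w\in V_m,\qquad\text{so}\qquad Ru=tw=R_mu .
$$
Since $t+\Delta$ is injective, these vectors $u$ form a subspace
$U\subset V_m$ of dimension $\#I_m$, hence of codimension at most $r_m$.
Compute the traces of $R_m$ and of the compression of $R$ to $V_m$ in an
orthonormal basis that extends one of $U$. The terms from $U$ are equal, and
the other terms lie in $[0,1]$. Thus
\begin{equation}\label{rank}
\Big|N_mG_m(t)-\sum_{\sigma\in\Sigma_m}
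\langle R\delta_\sigma,\delta_\sigma\rangle\Big|\le r_m .
\end{equation}
By $\pi$-invariance, the same sum taken over $\Lambda_mS$ equals $N_mG(t)$.
Both $\Sigma_m$ and $\Lambda_mS$ consist of $j$-simplices of $Y_m$, and both
contain $I_m$ by Lemma \ref{inner}. The two sums therefore differ in at most
$r_m$ terms, each in $[0,1]$. With \eqref{rank}, this proves the theorem.
\end{proof}

\section{Proof of the approximation theorem}

\begin{proof}[Proof of Theorem \ref{approx}]
Fix $m$ and let $t\to0$. Then $t/(t+\lambda)$ decreases to the indicator
function of $\{0\}$, so $G(t)\to F(0)$ and $G_m(t)\to F_m(0)$. By Theorem
\ref{main} and \eqref{count},
$$
|F_m(0)-F(0)|\le 2D^2v_m/N_m,
$$
and the right side tends to $0$ as $m\to\infty$.
\end{proof}

The convergence of spectral density functions, on which the proof in
\cite{DM} is built, is now a by-product. Put
$K=1+\|d_{j-1}\|^2+\|d_j\|^2$. Passing to a submatrix does not increase the
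norm, so $\|\Delta\|\le K$ and $\|\Delta_m\|\le K$. Letting $t\to\infty$ in
Theorem \ref{main} shows that the total masses converge:
\begin{equation}\label{mass}
F_m(K)\to F(K).
\end{equation}

\begin{corollary}
$F_m(\lambda)\to F(\lambda)$ at every continuity point $\lambda$ of $F$.
\end{corollary}

\begin{proof}
The measures $dF_m$ are supported in $[0,K]$ and have bounded mass. Any weak
limit point $\mu$ satisfies $\int t(t+\lambda)^{-1}d\mu(\lambda)=G(t)$ for
all $t>0$. Expansion in powers of $1/t$ shows that $\mu$ has the same moments
as $dF$, so $\mu=dF$. Hence $dF_m\to dF$ weakly.
\end{proof}

\section{The determinant class theorem}

We write $\int_{0+}$ for integration over $(0,K]$. The logarithm of the
modified Fuglede--Kadison determinant of $\Delta$ is
$$
\log{\det}'_\pi\Delta=\int_{0+}\log\lambda\,dF(\lambda)\in[-\infty,\infty).
$$
The covering $Y$ is of \emph{determinant class} if this number is finite in
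every degree. As in \cite{Lu}, \cite{BFK} and \cite{DM}, we combine
integrality of the finite determinants with a semicontinuity argument. Here
the latter is applied directly to the functions $G_m$.

Only a sequence $Y_m=\Lambda_m\FF$ with $v_m/N_m\to0$ is needed, and
F\o{}lner's criterion provides one. Indeed, the set
$E=\{g:g\FF\cap\FF\ne\emptyset\}$ is finite, so there are finite nonempty
sets $\Lambda_m$ with $\#(\Lambda_mE\setminus\Lambda_m)=o(N_m)$. Every vertex
of $\partial Y_m$ then lies in some $h\FF$ with
$h\in\Lambda_mE\setminus\Lambda_m$.

\begin{proof}[Proof of Theorem \ref{det}]
Fix $T>0$. For $\lambda>0$ we have
$\log(1+T/\lambda)=\int_0^T(t+\lambda)^{-1}dt$. By Tonelli's theorem,
$$
\int_{0+}\log\Big(1+\frac T\lambda\Big)\,dF(\lambda)
=\int_0^T\frac{G(t)-F(0)}{t}\,dt ,
$$
and likewise for $F_m$ and $G_m$. The functions $(G_m(t)-F_m(0))/t$ are
nonnegative. They converge pointwise to $(G(t)-F(0))/t$, by Theorem
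\ref{main} and its limit as $t\to0$. Fatou's lemma gives
\begin{equation}\label{fatou}
\int_{0+}\log\Big(1+\frac T\lambda\Big)\,dF(\lambda)\le
\liminf_{m\to\infty}\int_{0+}\log\Big(1+\frac T\lambda\Big)\,dF_m(\lambda).
\end{equation}

The matrix $\Delta_m$ is integral. The product of its nonzero eigenvalues is
the absolute value of the lowest nonzero coefficient of its characteristic
polynomial, so it is at least $1$. Hence
$\int_{0+}\log\lambda\,dF_m(\lambda)\ge0$, and
$$
\int_{0+}\log\Big(1+\frac T\lambda\Big)\,dF_m(\lambda)
\le\int_{0+}\log(T+\lambda)\,dF_m(\lambda)
\le\big(F_m(K)-F_m(0)\big)\log(T+K).
$$
By \eqref{mass} and $F_m(0)\to F(0)$, the right side tends to $n\log(T+K)$,
where $n=F(K)-F(0)$. On the left of \eqref{fatou} we use
$\log(1+T/\lambda)\ge\log T-\log\lambda$, and obtain
$$
n\log T-\log{\det}'_\pi\Delta\le n\log(T+K).
$$
Thus $\log{\det}'_\pi\Delta\ge-n\log(1+K/T)$. Letting $T\to\infty$ gives
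$\log{\det}'_\pi\Delta\ge0$.
\end{proof}

\end{document}
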